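# Fitted Value Iteration with Neural Networks Converges without Bellman Completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fitted value iteration computes the fixed point of a contraction by solving a sequence of least-squares problems. It can diverge even when the function class contains the fixed point. Convergence results therefore typically assume either that the regression step is non-expansive in the supremum norm, or that the class is nearly closed under the contraction. We prove that neither assumption is needed for ReLU networks fitted by least squares with a penalty on their size. In discounted Markov decision problems, and in average cost problems with a minorization condition, the iteration converges whenever the law of the next state is absolutely continuous with respect to the sampling law. The rate is governed by a tail coefficient $\beta$ of the transition operator. If $\beta<1$, the iterates obey the usual error bound for regression on noisy values of the optimal action-value function itself, up to a constant factor. This case includes controlled Gaussian systems, with constants independent of the dimension. The threshold is sharp: for each $\beta>1$ we determine the best exponent that any estimator can attain, and it is smaller than $1/2$.

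## I. Introduction

Let $T$ be a contraction on a space of functions, with fixed point $q^*$. When $T$ is known only through samples, one forms noisy values of $Tf_k$ at $n$ random points and fits a function $f_{k+1}$ to them. Gupta, Jain and Glynn [1] study such schemes as iterated random operators, using the following notion of convergence, which goes back to [2].

**Definition 1.** The function $q^*$ is a *probabilistic fixed point* of the scheme if, for every $f_0$ and every $\epsilon>0$,
$$\lim_{n\to\infty}\limsup_{k\to\infty}\ \mathbb P\{\|f_k-q^*\|>\epsilon\}=0 .$$

*Example 1.* Consider a Markov decision problem (MDP) with state space $\mathcal S$, finite action set $\mathcal A$, transition kernel $P$ and discount factor $\alpha\in(0,1)$. Scale the cost so that $0\le c\le1-\alpha$, and write $V_f(s)=\min_af(s,a)$. The optimal action-value function $q^*$ takes values in $[0,1]$ and is the fixed point of
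$$Tf(s,a)=c(s,a)+\alpha\int V_f(s')\,P(ds'|s,a).$$
Fitted value iteration draws pairs $(s_i,a_i)$ from a law $\mu$, draws $s_i'\sim P(\cdot|s_i,a_i)$, and regresses $c(s_i,a_i)+\alpha V_{f_k}(s_i')$ on $(s_i,a_i)$. ∎

*Example 2* [3]. Take two states, one action, zero cost and uniform $\mu$, and let both states move to the second one. Fit over the functions $(w,2w)$, $w\in\mathbb R$. This class contains $q^*=0$. Even with infinitely many samples, $w_{k+1}=\frac65\alpha w_k$, which diverges when $\alpha>5/6$ and $w_0\neq0$. ∎

The difficulty is that $T$ contracts in the supremum norm, while the regression works in $L^2(\mu)$. In [1, Assumption 4] it is removed by assuming that the regression is non-expansive in the supremum norm, up to a vanishing bias. How to control the regression step for non-convex fitting problems, such as neural networks, is left open there.

We show that a weaker property suffices, and that neural networks have it automatically. If the regression function lies in a band of half-width $M$ around a small network $h$, then so does the fitted network, up to a small error in $L^2(\mu)$. Otherwise, moving the fit toward the band would lower the loss while adding only one copy of $h$ to the network. The fitted network may approximate the regression function poorly, and the argument still applies.

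### A. Related Work

Non-expansive approximators were studied in [3], [4]. The other main approach assumes *Bellman completeness*: $Tf$ can be approximated well within the class for every $f$ in the class [5], [6]. The analysis of deep Q-learning in [7] makes an assumption of this type. For policy evaluation, completeness can be avoided by sampling from the stationary law [8], or, for convex classes, by reweighting with an estimated occupancy ratio [9]. Reweighting is extended to soft control in [10].

Xie and Jiang [11] showed that realizability of $q^*$ is enough for learning when the transition densities are uniformly bounded relative to $\mu$. Their algorithm is a tournament over all pairs of candidates, with error of order $n^{-1/4}$. Under the usual, weaker, concentrability conditions, realizability does not give polynomial sample complexity [12], [13].

Several earlier ideas enter our proofs.

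- Supremum-norm stability of least squares over a lattice is classical in isotonic regression [14].
- Błasiok et al. [15] derive multicalibration from the fact that a loss-minimizing network cannot be improved much by attaching a small network to it. We apply the same principle to a different modification.
- Comparing a candidate with $q^*$ itself is the idea of [11]. Restricting the comparison to the region of large disagreement appears in [16].
- The penalty is Barron's complexity regularization [17], and the tail coefficient is a version of the tail norm of a Markov operator [18].
- The lower bound uses hidden subsets of states, as in [12], [13].

### B. Our Contribution

1. We prove an error bound for least-squares fitted value iteration in which the only function that must be approximable is $q^*$ (Theorem 1). The algorithm uses no reweighting and no auxiliary function class.
2. We show that $q^*$ is a probabilistic fixed point in $L^2(\mu)$ under absolute continuity alone (Theorems 3 and 5).
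3. We locate the coverage threshold for the rate $n^{-1/2}$ at $\beta=1$, and find the optimal exponent above it (Theorem 4). The bounded densities of [11] correspond to $\beta=0$.
4. We show that hypercontractivity implies $\beta<1$. This gives dimension-free constants in systems whose transition densities are unbounded (Proposition 1).

Section II states the results for general operators, and Section III applies them to MDPs. Section IV contains the main proofs, and Section V concludes. The lower bound and the Gaussian estimate are proved in the appendices.

## II. Main Results

Let $(\mathcal X,\mu)$ be a probability space, $\|\cdot\|$ the norm of $L^2(\mu)$, and $\mathcal V$ the set of measurable functions $\mathcal X\to[0,1]$. A sample is a random element $Z$ with a component $X\sim\mu$. Each $f\in\mathcal V$ has a measurable target $Y_f(Z)\in[-1,2]$, and
$$Tf(x)=\mathbb E[Y_f(Z)\mid X=x].$$
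A *batch* consists of $n\ge2$ independent samples. Its empirical loss is
$$R_f(u)=\frac1n\sum_{i=1}^n\big(u(X_i)-Y_f(Z_i)\big)^2 .$$

For $M\ge0$, define
$$D_M(u)=\big\|(|u|-M)_+\big\| .$$
This is the $L^2(\mu)$ distance from $u$ to the supremum-norm ball of radius $M$. It is non-increasing and 1-Lipschitz in $M$, and 1-Lipschitz in $u$. Also $\|u\|\le M+D_M(u)$.

**Assumption 1.** There are $q^*\in\mathcal V$, $\alpha\in(0,1)$ and $\beta,\kappa\ge0$ such that, for all $f\in\mathcal V$ and $M\ge0$,
$$D_{\alpha M+\kappa D_M(f-q^*)}(Tf-q^*)\le\beta\,D_M(f-q^*).\tag{1}$$

Thus $T$ shrinks a band around $q^*$ by the factor $\alpha$. An excess of size $d$ outside the band widens the new band by $\kappa d$ and leaves an excess of at most $\beta d$. We call $\beta$ the *tail coefficient*. Taking $f=q^*$ and $M=0$ shows that $Tq^*=q^*$ almost everywhere.

Fix $\tau\in(0,1/2]$ and let $\mathcal M=\{0,1/n,\dots,1\}$. For $u,h\in\mathcal V$, the *clipping* of $u$ toward $h$ at radius $M$ is
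$$u^{h,M}=u-\tau(u-h-M)_++\tau(h-u-M)_+ .\tag{2}$$
It lies between $u$ and $h$ at every point, so it belongs to $\mathcal V$.

**Assumption 2.** There are countable classes $\mathcal H\subset\mathcal G\subset\mathcal V$ and maps $\ell:\mathcal G\to[1,\infty)$ and $L:\mathcal H\to[1,\infty)$ such that

(i) $\sum_{u\in\mathcal G}e^{-\ell(u)}\le1$;

(ii) for all $u\in\mathcal G$, $h\in\mathcal H$ and $M\in\mathcal M$, we have $u^{h,M}\in\mathcal G$, $\ \ell(u^{h,M})\le\ell(u)+L(h)$, and $\ell(h)\le L(h)$.

This assumption does not involve $T$.

*Example 3 (ReLU networks).* Let $\mathcal X$ be a Borel subset of $\mathbb R^d$. A network is a finite list of units. Each unit computes an affine function, with rational coefficients, of the inputs and of earlier units, and may then take the positive part. The last unit is the output.

Encode the units in order by listing their nonzero coefficients. Refer to an earlier unit by its backward distance in the list. Write each integer in a self-delimiting code of logarithmic length, and use continuation bits to mark where lists end. Let $\mathcal G=\mathcal H$ consist of the members of $\mathcal V$ computed by networks, and let $\ell(u)$ be the length in bits of the shortest code for $u$. A network with $W$ nonzero coefficients of $B$ bits each has $\ell=O(W(B+\log(W+d)))$.

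Kraft's inequality gives (i). To compute (2), append the units of $h$ and three further units to those of $u$. Hence, if $1/\tau$ is an integer, (ii) holds with
$$L(h)=C_0\big(\ell(h)+\log(n/\tau)\big)$$
for a universal constant $C_0$. ∎

Given $\lambda>0$ and any $f_0\in\mathcal V$, the algorithm is
$$f_{k+1}\in\operatorname*{arg\,min}_{u\in\mathcal G}\ \{R_{f_k}(u)+\lambda\ell(u)\}.\tag{3}$$
It may reuse one batch throughout, or draw an independent batch at each step as in [1].

The proofs need less than exact minimization. Given a tolerance $\zeta\ge0$, call $u\in\mathcal G$ a *fit to* $f$ if, for all $h\in\mathcal H$ and $M\in\mathcal M$,
$$R_f(u)+\lambda\ell(u)\le R_f(h)+\lambda L(h)+\zeta,\tag{4}$$
$$R_f(u)\le R_f(u^{h,M})+\lambda L(h)+\zeta.\tag{5}$$
By Assumption 2, every minimizer in (3) up to error $\zeta$ is a fit. From now on, $f_{k+1}$ is any measurably chosen fit to $f_k$.

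Define
$$\varepsilon(h)=\|h-q^*\|+\sqrt{\frac{\lambda\,(L(h)+\log(1/\delta))+\zeta}{\tau}},\qquad b=(1+\tau)\beta,\qquad \Lambda_m=\Big(1+\frac{\kappa}{1-\alpha}\Big)\sum_{j=0}^{m-1}b^j .$$

**Theorem 1.** *Suppose that Assumptions 1 and 2 hold. Let $\delta\in(0,1)$, $m\ge1$, $\Lambda\ge\Lambda_m$ and $\lambda\ge(144\Lambda)^2/n$. If one batch is reused, then with probability at least $1-\delta$, for all $k>m$,*
$$\|f_k-q^*\|\ \le\ \mathcal E_k:=2^{-k/(m+1)}+2\alpha^m+5\Lambda\inf_{h\in\mathcal H}\varepsilon(h).\tag{6}$$
*If the batches are independent, then $\mathbb P\{\|f_{k'}-q^*\|>\mathcal E_k\}\le k\delta$ for all $k'\ge k>m$.*

No term in (6) measures how well the functions $Tf_k$ can be approximated. To state the resulting rates, put
$$\gamma(x)=\frac{\log(1/\alpha)}{2\log(x/\alpha)},\qquad x\ge1 .$$
This function is decreasing, and $\gamma(1)=1/2$.

**Corollary 2.** *Suppose that Assumption 1 holds. Run (3) on one batch with the networks of Example 3, with optimization error $\zeta\le\lambda$.*

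*(a) Let $\beta<1$, $\Lambda=\frac{2}{1-\beta}\big(1+\frac{\kappa}{1-\alpha}\big)$ and $\lambda=(144\Lambda)^2/n$. There is a universal constant $C$ such that, with probability at least $1-\delta$, for all $k\ge C\log^2n/(1-\alpha)$,*
$$\|f_k-q^*\|\le C\inf_{h\in\mathcal G}\left\{\Lambda\|h-q^*\|+\Lambda^2\sqrt{\frac{\ell(h)+\log(n\Lambda/\delta)}{(1-\beta)\,n}}\right\}.\tag{7}$$

*(b) Let $\beta\ge1$ and $\gamma<\gamma(\beta^2)$, and fix $\delta$. Suppose that for each $n$ some network $h$ has $\|h-q^*\|\le n^{-1/2}$ and $\ell(h)=(\log n)^{O(1)}$. For a suitable $\lambda$, with probability at least $1-\delta$, the error is $O(n^{-\gamma})$ after $O(\log^2n)$ iterations.*

*Proof.* For (a), take $1/\tau=\lceil2/(1-\beta)\rceil$. Then $b\le(1+\beta)/2$, so $\Lambda_m\le\Lambda$ for all $m$. Apply (6) with $m=\lceil\log n/(1-\alpha)\rceil$.

For (b), choose the integer $1/\tau$ so large that $\gamma<\gamma(b^2)$. Take $\Lambda=\Lambda_m=O(b^m)$ and $\lambda=(144\Lambda)^2/n$. The last two terms of (6) are $O(\alpha^m+b^{2m}n^{-1/2}(\log n)^{O(1)})$. Now set $m=\lceil\log n/(2\log(b^2/\alpha))\rceil$. ∎

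Up to constants and the additive logarithm, (7) is the bound that penalized regression satisfies when it is given noisy values of $q^*$ directly [17]. Since all errors are at most 1, the choice $\delta=1/n$ also gives the bound in root mean square.

For instance, let $q^*$ be Hölder smooth of order $t$ on $[0,1]^d$. By [20, Theorem 5], it is uniformly within $\epsilon$ of a network of depth $O(\log(1/\epsilon))$ with $O(\epsilon^{-d/t}\log(1/\epsilon))$ bounded nonzero weights. These weights can be rounded to $O(\log^2(1/\epsilon))$ bits. Then (7) gives the optimal regression rate $n^{-t/(2t+d)}$, up to logarithms. The algorithm does not know $t$, and $T$ need not preserve smoothness.

For convergence without a rate, a continuity condition can replace Assumption 1.

**Theorem 3.** *Suppose that there are $q^*\in\mathcal V$, $\alpha\in(0,1)$ and a non-decreasing function $\psi\geq 0$ with $\psi(0+)=0$ such that*
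$$D_{\alpha M}(Tf-q^*)\le\psi\big(D_M(f-q^*)\big)\qquad\text{for all }f\in\mathcal V,\ M\ge0.\tag{8}$$
*Use the networks of Example 3, with $n\lambda\to\infty$, $\lambda\log n\to0$ and $\zeta\to0$ as $n\to\infty$. Then $q^*$ is a probabilistic fixed point of (3).*

### A. Other Function Classes

Any finite class $\mathcal F\subset\mathcal V$ can be enlarged so that Assumption 2 holds. Let $\mathcal H=\mathcal F$ and $L=\log(2|\mathcal F|(n+1))$. Let $\mathcal G$ consist of the functions obtained from a member of $\mathcal F$ by finitely many clippings toward members of $\mathcal F$. Put $\ell(u)=(j+1)L$, where $j$ is the least number of clippings needed. At most $(|\mathcal F|(n+1))^{j+1}$ functions need $j$ clippings, so (i) holds. Property (ii) is immediate.

A fit can then be found greedily. Start from the least-squares solution in $\mathcal F$, and apply the best clipping as long as it lowers $R_f$ by more than $\lambda L$. Since $0\le R_f\le4$, this stops after at most $4/(\lambda L)$ steps. The stopping rule gives (5), and the accumulated decrease gives (4). Each step is a least-squares problem over $\mathcal F\times\mathcal M$.

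### B. Sharpness of the Condition $\beta<1$

The next theorem shows that, for $\beta>1$, the optimal exponent is exactly $\gamma(\beta)<1/2$.

**Theorem 4.** *Fix $\alpha\in(0,1)$ and $\beta>1$.*

*(a) Let $\gamma<\gamma(\beta)$ and $\delta\le1/2$. Suppose that Assumption 1 holds and that $q^*$ lies in a known finite class $\mathcal F\subset\mathcal V$. Some estimator based on one batch has error at most $Cn^{-\gamma}\sqrt{\log(|\mathcal F|/\delta)}$ with probability at least $1-\delta$. Here $C$ depends only on $\alpha,\beta,\kappa,\gamma$.*

*(b) Let $\gamma>\gamma(\beta)$. There is $C<\infty$ such that, for every $n$, there is a family of finite discounted MDPs with one action, sharing their state space, cost and law $\mu$, with the following properties.*

1. *Assumption 1 holds with this $\beta$ and with $\kappa=0$.*
2. *$\mu P^t\le C\mu$ for every $t\ge1$.*
3. *$q^*$ is one of two known functions. Each is uniformly within $1/n$ of a network with $\ell\le C\log^2n$.*
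4. *Every estimator based on $n$ samples has, for some MDP in the family, error at least $n^{-\gamma}/C$ with probability at least $1/3$.*

Property 2 is the usual concentrability condition. It therefore cannot replace $\beta<1$ in Corollary 2(a), whatever algorithm is used.

## III. Application to Fitted Value Iteration

Let $\mathcal S$ be a Borel subset of a Euclidean space, let $\mathcal A$ be a finite set of integers, and let $\mathcal X=\mathcal S\times\mathcal A$. The kernel $P$ and the cost $c:\mathcal X\to[0,1-\alpha]$ are only assumed measurable. Write $\mu=\mu_S(ds)\mu(a|s)$, and assume that $\mu(a|s)\ge1/C_A$. A sample is $Z=(X,c(X),S')$ with $S'\sim P(\cdot|X)$. We write $\mu P$ for the law of $S'$.

### A. Discounted and Average Cost MDPs

In the discounted case, put $Y_f=c(X)+\alpha V_f(S')$ and $K=\alpha P$.

In the average cost case, assume that $P(\cdot|x)\ge(1-\alpha)\nu$ for all $x$, where $\nu$ is a known probability measure. The setting of [1, Assumption 5] has this property with a point mass $\nu$. Put
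$$Y_f=c(X)+V_f(S')-(1-\alpha)\int V_f\,d\nu,\qquad K=P-(1-\alpha)\nu .$$

In both cases $Tf=c+KV_f$, where $0\le K\le P$ and $K$ has total mass $\alpha$. So $T$ is a supremum-norm contraction on $\mathcal V$ and has a fixed point $q^*$. In the second case $q^*$ solves the average cost optimality equation $q^*+J^*=c+PV_{q^*}$, with $J^*=(1-\alpha)\int V_{q^*}d\nu$.

For a stationary policy $\pi$, let $q^\pi$ be the fixed point of $u\mapsto c+K[u(\cdot,\pi(\cdot))]$. This is the discounted, respectively relative, action-value function of $\pi$.

**Theorem 5.** *Assumption 1 holds in each of the following cases.*

*(a) If $\int\big(dP(\cdot|x)/d\mu_S\big)^2d\mu_S\le C_S$ for all $x$, it holds with $\beta=0$ and $\kappa=\sqrt{C_SC_A}$.*

*(b) If $\|P\varphi\|_{L^p(\mu)}\le B\|\varphi\|_{L^2(\mu_S)}$ for some $p\in(2,\infty)$ and all bounded $\varphi\ge0$, it holds with $\beta=1/2$ and $\kappa=(2B\sqrt{C_A})^{p/(p-2)}$.*

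*(c) If $\mu P\le C_1\mu_S$, it holds with $\kappa=0$. Here $\beta=\alpha\sqrt{C_1C_A}$ for discounted cost, and $\beta=\sqrt{\alpha C_1C_A}$ for average cost.*

*In each case, on the event of Theorem 1, a greedy policy $\pi$ for $f_k$ satisfies*
$$\|q^\pi-q^*\|\le2\Big(m+\frac1{1-\alpha}\Big)\mathcal E_k.\tag{9}$$

*Finally, if $\mu P\ll\mu_S$, then (8) holds, so Theorem 3 applies.*

Case (c) includes deterministic systems $s'=g(s,a)$ with bi-Lipschitz maps $g(\cdot,a):\mathcal S\to\mathcal S$ and uniform $\mu_S$. Example 2 falls under case (a), which shows that some condition on the function class is necessary.

### B. Controlled Gaussian Systems

The constant in case (a) typically grows exponentially with the dimension. The constant in case (b) need not.

**Proposition 1.** *Let $\mathcal S=\mathbb R^d$ and*
$$s'=\Phi(s)+U(s,a)+\xi,\qquad \xi\sim N(0,I_d).$$
*Suppose that $\Phi$ is $\vartheta$-Lipschitz with $\vartheta\in(0,1)$, and that $U$ is measurable with Euclidean norm at most $U_0$. Let $\mu_S$ be the invariant law of the uncontrolled chain $s'=\Phi(s)+\xi$. Then case (b) holds with*
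$$p=\frac32+\frac1{2\vartheta^2},\qquad B=e^{U_0^2}.$$

The proof is in Appendix B. For these systems the dimension enters (7) only through the size of a network that approximates $q^*$. By contrast, take $\Phi(s)=\vartheta s$ and $U=0$. The density $dP(\cdot|s)/d\mu_S$ then reaches $(1-\vartheta^2)^{-d/2}$ already at $s=0$, and it is unbounded in $s$.

### C. Proof of Theorem 5

For bounded $e\ge0$ on $\mathcal X$, put $\bar e(s)=\max_ae(s,a)$ and $\mathcal Ke=K\bar e$. Then
$$\int\bar e^2d\mu_S\le C_A\|e\|^2,\qquad |Tf-q^*|\le\mathcal K|f-q^*| .$$
We first show that
$$D_{\kappa\|e\|}(\mathcal Ke)\le\beta\|e\|.\tag{10}$$

In case (a), the Cauchy–Schwarz inequality gives $\mathcal Ke\le\kappa\|e\|$ pointwise.

In case (b), the claim is clear if $\|e\|=0$, so scale to $\|e\|=1$. Since $(z-\kappa)_+^2\le z^p/\kappa^{p-2}$ for $z\ge0$,
$$D_\kappa(\mathcal Ke)^2\le(B\sqrt{C_A})^p/\kappa^{p-2}=2^{-p}\le1/4 .$$

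In case (c), integrate $(K\bar e)^2\le\alpha K(\bar e^2)$ against $\mu$. Then use $K=\alpha P$ or $K\le P$, respectively.

Now let $\Delta$ be any bounded function, and put $e=(|\Delta|-M)_+$. Then $\mathcal K|\Delta|\le\alpha M+\mathcal Ke$, so (10) gives
$$D_{\alpha M+\kappa D_M(\Delta)}(\mathcal K|\Delta|)\le\beta D_M(\Delta).\tag{11}$$
Taking $\Delta=f-q^*$ proves (1).

Suppose finally that $\mu P\ll\mu_S$. For $\Delta=f-q^*$ we have $e\le1$. Hence, for every $t>0$,
$$D_{\alpha M}(Tf-q^*)^2\le\int\bar e^2\,d(\mu P)\le tC_A\|e\|^2+\mu P\Big\{\frac{d(\mu P)}{d\mu_S}>t\Big\}.$$
The infimum of the right side over $t$ tends to 0 with $\|e\|$, which proves (8). The policy bound (9) is proved in Section IV-F. ∎

## IV. Proofs of the Main Results

### A. Proof Technique

We track the width of a band around $q^*$, the excess of $f_k$ outside it, and the size of $f_k$. Lemma 7 shows that the regression step nearly preserves every band. Its error grows with the size of the fitted function, and Lemma 8 bounds that size in terms of the current error. A large enough penalty makes this feedback loop contractive.

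### B. One Regression Step

**Lemma 6.** *Under Assumption 2(i), with probability at least $1-\delta$, a batch satisfies*
$$\|u-Tf\|^2-\|v-Tf\|^2\le R_f(u)-R_f(v)+6r\|u-v\|+3r^2\|u-v\|_\infty\tag{12}$$
*for all $f,u,v\in\mathcal G$, where $nr^2=\ell(f)+\ell(u)+\ell(v)+\log(1/\delta)$.*

*Proof.* Let $W=(u(X)-Y_f)^2-(v(X)-Y_f)^2$. Its mean is the left side of (12), and $|W|\le4|u(X)-v(X)|$. So $\operatorname{Var}W\le16\|u-v\|^2$ and $|W-\mathbb EW|\le8\|u-v\|_\infty$. By Bernstein's inequality [21, Theorem 2.10], the mean exceeds the empirical mean by more than
$$\|u-v\|\sqrt{32t/n}+8\|u-v\|_\infty\,t/(3n)$$
with probability at most $e^{-t}$. Take $t=nr^2$ and sum over all triples. ∎

Call a batch *good* if it satisfies the conclusion of Lemma 6.

**Lemma 7.** *Let $v=u^{h,M}$. Suppose that (12) holds for $(f,u,v)$ and that $R_f(u)\le R_f(v)+\sigma^2$. Then*
$$D_M(u-h)\le(1+\tau)D_M(Tf-h)+6r+\sigma/\sqrt\tau .$$

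*Proof.* Put $g=Tf$, $D=D_M(g-h)$ and $w=\operatorname{sign}(u-h)(|u-h|-M)_+$. Then $v=u-\tau w$, $|w|\le1$ and $\|w\|=D_M(u-h)$. Pointwise,
$$w\,(u-h)=w^2+M|w|,\qquad w\,(g-h)\le M|w|+|w|\,(|g-h|-M)_+ .$$
Subtracting and integrating gives $\langle w,u-g\rangle\ge\|w\|^2-D\|w\|$. Therefore
$$\|u-g\|^2-\|v-g\|^2=2\tau\langle w,u-g\rangle-\tau^2\|w\|^2\ge\tau(2-\tau)\|w\|^2-2\tau D\|w\| .$$
Insert this in (12) and divide by $\tau$:
$$(2-\tau)\|w\|^2\le(2D+6r)\|w\|+\sigma^2/\tau+3r^2 .$$
It follows that
$$\|w\|\le\frac{2D+6r}{2-\tau}+\sqrt{\frac{\sigma^2/\tau+3r^2}{2-\tau}} .$$
To finish, use $2/(2-\tau)\le1+\tau$, $\ 2-\tau\ge3/2$ and $4+\sqrt2\le6$. ∎

Put $N(u)=\sqrt{\lambda\ell(u)}$ and $\omega=(n\lambda)^{-1/2}$.

**Lemma 8.** *Suppose that Assumption 2 holds and $\omega\le1/20$. Let $h\in\mathcal H$ and $\varepsilon=\varepsilon(h)$. Every fit $u$ satisfies $N(u)\le2+\varepsilon$. If $u$ is a fit to $f\in\mathcal G$ on a good batch, then*
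$$N(u)\le\tfrac14N(f)+2\|Tf-q^*\|+2\varepsilon,\tag{13}$$
*and, for every $M\ge0$,*
$$D_M(u-q^*)\le(1+\tau)D_M(Tf-q^*)+9\omega\big(N(f)+N(u)\big)+3\varepsilon.\tag{14}$$

*Proof.* Put $g=Tf$ and $\sigma^2=\lambda(L(h)+\log(1/\delta))+\zeta$, so that $\varepsilon=\|h-q^*\|+\sigma/\sqrt\tau$. By (4), $N(u)^2\le R_f(h)+\sigma^2\le4+\sigma^2$. This is the first claim.

For (13), apply (12) with $v=h$. By (4), $R_f(u)-R_f(h)\le\sigma^2-N(u)^2$. Also
$$6r\|u-h\|\le\tfrac12\|u-h\|^2+18r^2\le\|u-g\|^2+\|h-g\|^2+18r^2 .$$
Hence $N(u)^2\le2\|g-h\|^2+\sigma^2+21r^2$. Here $r^2\le\omega^2(N(f)^2+N(u)^2+\sigma^2)$ and $21\omega^2\le1/17$. Rearranging gives
$$N(u)^2\le\tfrac{17}8\|g-h\|^2+\tfrac98\sigma^2+\tfrac1{16}N(f)^2 .$$
Take square roots and use $\|g-h\|\le\|g-q^*\|+\|h-q^*\|$.

For (14), first let $M\in\mathcal M$. By (5), Lemma 7 applies. Assumption 2(ii) gives $r^2\le\omega^2(N(f)^2+2N(u)^2+\sigma^2)$, so
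$$6r\le9\omega\big(N(f)+N(u)\big)+0.3\,\sigma .$$
Rounding a general $M\in[0,1]$ up to $\mathcal M$ costs at most $1/n\le\omega\sqrt\lambda\le\sigma/20$. For $M>1$ we have $D_M(u-h)=0$. So for every $M\ge0$,
$$D_M(u-h)\le(1+\tau)D_M(g-h)+9\omega\big(N(f)+N(u)\big)+2\sigma/\sqrt\tau .$$
Replacing $h$ by $q^*$ on both sides costs at most $(2+\tau)\|h-q^*\|$. ∎

### C. Proof of Theorem 1

**Lemma 9.** *Let $\Delta_0,\dots,\Delta_m$ be bounded functions with $|\Delta_0|\le1$, and let $\rho\ge0$. Suppose that*
$$D_{\alpha M+\kappa D_M(\Delta_j)}(\Delta_{j+1})\le b\,D_M(\Delta_j)+\rho\qquad\text{for all }M\ge0,\ j<m.\tag{15}$$
*Then $\|\Delta_m\|\le\alpha^m+\Lambda_m\rho$.*

*Proof.* Put $M_0=1$, $d_j=D_{M_j}(\Delta_j)$ and $M_{j+1}=\alpha M_j+\kappa d_j$. Then $d_0=0$ and $d_{j+1}\le bd_j+\rho$. So every $d_j$ is at most $\bar d=\rho\sum_{i<m}b^i$. It follows that $M_m\le\alpha^m+\kappa\bar d/(1-\alpha)$. Finally, $\|\Delta_m\|\le M_m+d_m$. ∎

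Assume that the batches in use are good. Fix $h\in\mathcal H$ and write $\varepsilon=\varepsilon(h)$. The hypothesis on $\lambda$ says that $\omega\le1/(144\Lambda)$. Since $\Lambda\ge1$, Lemma 8 applies. For $k>m$, put
$$\Delta_k=f_k-q^*,\qquad \bar N_k=\max_{k-m\le j\le k}N(f_j),\qquad E_k=\alpha^m+\tfrac18\bar N_k+3\Lambda\varepsilon ,$$
and define $\Delta_j=f_j-q^*$ for smaller $j$ as well.

By (14) and (1), the sequence $\Delta_{k-m},\dots,\Delta_k$ satisfies (15) with
$$\rho=18\omega\bar N_k+3\varepsilon.\tag{16}$$
So does the sequence $\Delta_{k-m+1},\dots,\Delta_k,Tf_k-q^*$, whose last step is (1). Since $\alpha^m+\Lambda\rho\le E_k$, Lemma 9 gives
$$\|\Delta_k\|\le E_k,\qquad\|Tf_k-q^*\|\le E_k .$$

Let $N^*=4\alpha^m+16\Lambda\varepsilon$. By (13),
$$N(f_{k+1})\le\tfrac14\bar N_k+2E_k+2\varepsilon\le\tfrac12\big(\bar N_k+N^*\big).$$
Also $N(f_j)\le2+\varepsilon\le N^*+2$ for all $j\ge1$. Induction on $i\ge0$ now shows that
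$$N(f_j)\le N^*+2^{1-i}\qquad\text{whenever }j>i(m+1).$$
Take $i=\lfloor k/(m+1)\rfloor-1$. Then $k-m>i(m+1)$, so $\bar N_k\le N^*+8\cdot2^{-k/(m+1)}$. Therefore
$$E_k\le2^{-k/(m+1)}+\tfrac32\alpha^m+5\Lambda\varepsilon.\tag{17}$$

Goodness does not depend on $h$, so we may take the infimum over $h$. With one batch, Lemma 6 now proves (6). With independent batches, apply the same argument to the run that starts at $f_{k'-k}$. It involves $k$ batches, which are all good with probability at least $1-k\delta$. ∎

### D. Proof of Theorem 3

Take $\tau=1/2$, and fix $\epsilon,\delta\in(0,1)$. Choose $m$ with $\alpha^m\le\epsilon/2$. Since $\psi(0+)=0$, there is $\rho_0>0$ such that the recursion $d_0=0$, $d_{j+1}=2\psi(d_j)+\rho_0$ gives $d_m\le\epsilon/2$.

Networks with rational coefficients approximate continuous functions uniformly on compact sets, and their outputs can be truncated to $[0,1]$. Hence $\mathcal G$ is dense in $\mathcal V$ for the norm of $L^2(\mu)$. Fix $h\in\mathcal G$ with $\|h-q^*\|\le\rho_0/6$.

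As $n\to\infty$, we have $\omega\to0$ and $\varepsilon(h)\to\|h-q^*\|$. So for all large $n$, we have $\omega\le1/20$ and
$$18\omega(2+\varepsilon(h))+3\varepsilon(h)\le\rho_0 .$$
Let $k>m$, and suppose that the last $m$ batches are good. Lemma 8 and (8) give $D_{\alpha^j}(f_{k-m+j}-q^*)\le d_j$ by induction on $j\le m$. Hence $\|f_k-q^*\|\le\epsilon$ with probability at least $1-m\delta$. As $\delta$ was arbitrary, the theorem follows. ∎

### E. Proof of Theorem 4

Part (b) is proved in Appendix A. For part (a), choose $\tau$ so small that $\gamma<\gamma(b)$. Apply Lemma 6 to the class $\{f^{h,M}:f,h\in\mathcal F,\ M\in\mathcal M\}$, which contains $\mathcal F$, with the constant length $\ell=\log(|\mathcal F|^2(n+1))$. Then $r$ is the same for all triples.

Output any $f\in\mathcal F$ such that
$$R_f(f)\le R_f(f^{h,M})+12r^2\qquad\text{for all }h\in\mathcal F,\ M\in\mathcal M .$$
On a good batch, $q^*$ has this property. Indeed, (12) with $f=v=q^*$ gives
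$$R_{q^*}(q^*)-R_{q^*}(u)\le-\|u-q^*\|^2+6r\|u-q^*\|+3r^2\le12r^2 .$$

For the output $f$, apply Lemma 7 with $u=f$ and $h=q^*$, and round $M$ as before. By (1), the constant sequence $\Delta_j=f-q^*$ satisfies (15) with
$$\rho=6r+r\sqrt{12/\tau}+1/n\le11r/\sqrt\tau .$$
Lemma 9 gives $\|f-q^*\|=O(\alpha^m+b^mr)$. For $m=\lceil\log n/(2\log(b/\alpha))\rceil$, this is $O\big(n^{-\gamma(b)}\sqrt{\log(n|\mathcal F|/\delta)}\big)$. ∎

### F. Proof of the Policy Bound

A greedy policy $\pi$ for $f_k$ satisfies
$$0\le q^*(s,\pi(s))-V_{q^*}(s)\le2\max_a|\Delta_k(s,a)| .$$
Iterating the linear equation for $q^\pi-q^*$ therefore gives
$$0\le q^\pi-q^*\le2\sum_{i\ge1}\mathcal K^i|\Delta_k| .$$
Let $1\le i\le m$. By (11), the sequence
$$\Delta_{k-m+i},\ \dots,\ \Delta_k,\ \mathcal K|\Delta_k|,\ \dots,\ \mathcal K^i|\Delta_k|$$
satisfies (15) with the value of $\rho$ in (16). Lemma 9 and (17) give $\|\mathcal K^i|\Delta_k|\|\le\mathcal E_k$. For $i>m$ we have $\mathcal K^i|\Delta_k|\le\alpha^i$, and $\sum_{i>m}\alpha^i\le\mathcal E_k/(1-\alpha)$. This proves (9). ∎

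## V. Conclusions

Least-squares fitted value iteration is stable when the function class can be clipped at an additive cost in size, and ReLU networks have this property. The error then depends on how well $q^*$ can be approximated and on the coverage of the sampling law. The regression rate holds for $\beta<1$, and no estimator attains it for $\beta>1$.

The results have limits. They concern the $L^2(\mu)$ error, and the applications have finitely many actions. We have not shown that gradient descent finds networks satisfying (4) and (5). We do not claim that the powers of $\Lambda$ in (7) are optimal. For $\beta>1$, we prove exponents up to $\gamma(\beta^2)\ge\gamma(\beta)/2$ for the iteration (3), and we do not know whether it attains $\gamma(\beta)$.

## Appendix A. Proof of Theorem 4(b)

Put $\theta=\beta/\alpha>1$. Choose an integer $J\ge2$ so large that $p=1-1/J$ satisfies
$$\frac{\log(1/(\alpha p^2))}{2\log\theta}\le\gamma .$$
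Let $k=\lceil\log(8n)/(2\log\theta)\rceil$, and let $v_j=\frac\alpha2(\alpha p^2)^{k-j}$ for $0\le j\le k$.

*States and costs.* There are layers $0,\dots,k$ and two absorbing states $\oplus$ and $\ominus$. Each layer is partitioned into types $1,\dots,J$, with $32n^2$ states of each type. The cost is $1-\alpha$ at $\oplus$, zero at $\ominus$, and $(1-\alpha)/2$ elsewhere.

Let $w=(\theta^2-1)/(\theta^2+1)$. The law $\mu$ spreads mass $m_j=w(1-\theta^{-2})\theta^{-2j}$ uniformly over layer $j$, and splits the remaining mass equally between $\oplus$ and $\ominus$. The layers have total mass at most $w$. So each absorbing state has mass at least $1/(\theta^2+1)$.

*Transitions.* To *exit with bias* $y$ means to move to $\oplus$ with probability $(1+y)/2$, and to $\ominus$ otherwise. Fix a sign $\chi\in\{-1,1\}$.

- A state in layer $k$ exits with bias $\chi/2$.
- A state of type $J$ in layer $j<k$ exits with bias $\chi v_j/\alpha$.
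- A state of type $i<J$ in layer $j<k$ moves, with probability $p$, to a uniform state of type $i+1$ in layer $j+1$. Otherwise it exits with bias $-\chi v_j/(\alpha p)$.

All biases are at most $1/2$ in absolute value. The family consists of these MDPs for both signs and all partitions into types.

*Property 3.* The function $\tilde q=2q^*-1$ equals $1$ at $\oplus$ and $-1$ at $\ominus$, and satisfies $\tilde q=\alpha P\tilde q$ elsewhere. Backward induction shows that $\tilde q=\chi v_j$ on all of layer $j$. This is immediate in layer $k$ and for type $J$. For the other types it follows from
$$\alpha\Big(pv_{j+1}-\frac{v_j}{J\alpha p}\Big)=\frac{v_j}p\Big(1-\frac1J\Big)=v_j .$$
So $q^*=q_\chi$ does not depend on the partition.

Represent a state by its layer and its name within the layer, giving the absorbing states the layer numbers $k+1$ and $k+2$. Then $q_\chi$ depends only on the first coordinate. Round its values to multiples of $1/n$ and interpolate linearly. This needs $O(k)$ coefficients of $O(\log n)$ bits.

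*Properties 1 and 2.* On the layers, $\mu P\le p\theta^2\mu$. At an absorbing state, $\mu P/\mu\le1+w(\theta^2+1)=\theta^2$. So $\mu P\le\theta^2\mu$, and Theorem 5(c) gives Property 1.

The type increases at each move between layers, so the chain is absorbed within $J$ steps. Hence $\mu P^t\le\max(\theta^{2J},\theta^2+1)\,\mu$ for all $t$.

*Property 4.* Let the *pattern* of a sample $(s,s')$ be the pair of layer numbers of $s$ and $s'$. Given that $s$ lies in a layer $j<k$, the chain moves to the next layer with probability $p^2$. The probabilities of moving to $\oplus$ and to $\ominus$ differ by
$$\frac1J\cdot\frac{\chi v_j}\alpha-p\cdot\frac1J\cdot\frac{\chi v_j}{\alpha p}=0 .$$
So the law of a pattern depends on $\chi$ only when $s$ lies in layer $k$. The two laws of the $n$ patterns are therefore within $nm_k\le1/8$ in total variation.

Now choose the partitions uniformly at random. Equivalently, generate the data with fixed partitions, and then rename the states in each layer by an independent uniform permutation.

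Given the earlier observations, each of the $2n$ observed states equals any specified non-absorbing state with probability at most $1/(32n^2)$. So some non-absorbing state is observed twice with probability at most $1/16$. If this does not happen, the renamed data consist of the patterns together with uniformly random distinct names. Consequently the laws of the data under the two signs are within $1/8+2/16=1/4$ in total variation. Every test of $\chi$ thus errs with average probability at least $3/8$.

Finally, $\|q_1-q_{-1}\|\ge v_0\sqrt{m_0}\ge2n^{-\gamma}/C$ for a constant $C$ that depends only on $\alpha,\beta,\gamma$. An estimate with error below $n^{-\gamma}/C$ identifies $\chi$. Hence the error is at least $n^{-\gamma}/C$ with probability at least $3/8$ for some member of the family. ∎

## Appendix B. Proof of Proposition 1

We use Gross's argument [19] along a family of measures. A law $\nu$ satisfies $\mathrm{LS}(z)$ if
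$$\operatorname{Ent}_\nu(\varphi^2)\le2z\int|\nabla\varphi|^2d\nu$$
for all smooth $\varphi$ that are bounded together with their gradient. We need the following standard facts [22, Chapter 5].

- $N(0,tI)$ satisfies $\mathrm{LS}(t)$.
- A $\vartheta$-Lipschitz map multiplies the constant by at most $\vartheta^2$.
- By tensorization, the constants add under convolution.
- The inequality passes to weak limits.

The uncontrolled chain started at 0 converges in law to $\mu_S$ [23]. Hence $\mu_S$ satisfies $\mathrm{LS}(1/(1-\vartheta^2))$. Let $\nu_0$ be the image of $\mu_S$ under $\Phi$, and let $\nu_t=\nu_0*N(0,tI)$. Then $\nu_1=\mu_S$, and $\nu_t$ satisfies $\mathrm{LS}(z+t)$ with $z=\vartheta^2/(1-\vartheta^2)$.

Write $Q_t\varphi(y)=\mathbb E\varphi(y+\sqrt t\,\xi)$. Let $\varphi$ be a positive constant plus a non-negative smooth function of compact support. For $t\in[0,1]$, put
$$\varphi_t=Q_{1-t}\varphi,\qquad p_t=1+\frac{z+1}{3(z+t)},\qquad F_t=\int\varphi_t^{p_t}d\nu_t .$$
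The heat equations for $\varphi_t$ and $\nu_t$ give
$$p_t^2F_t\,\frac d{dt}\log F_t^{1/p_t}=p_t'\operatorname{Ent}_{\nu_t}(\varphi_t^{p_t})+2(p_t-1)\int|\nabla\varphi_t^{p_t/2}|^2d\nu_t .$$
Since $p_t'=-(p_t-1)/(z+t)$, the right side is non-negative by $\mathrm{LS}(z+t)$. Comparing $t=0$ with $t=1$ gives
$$\|Q_1\varphi\|_{L^{p_0}(\nu_0)}\le\|\varphi\|_{L^{4/3}(\mu_S)},\qquad p_0=1+\frac1{3\vartheta^2}.\tag{18}$$
The operator $Q_1$ is a contraction from $L^1(\mu_S)$ to $L^1(\nu_0)$. So density and Fatou's lemma extend (18) to all bounded $\varphi\ge0$.

It remains to include the control. A Gaussian change of measure, followed by Hölder's inequality with exponents $3/2$ and $3$, gives
$$P\varphi(s,a)=\mathbb E\Big[\varphi(\Phi(s)+\xi)\,e^{U\cdot\xi-|U|^2/2}\Big]\le e^{U_0^2}\Big(Q_1(\varphi^{3/2})(\Phi(s))\Big)^{2/3},$$
where $U=U(s,a)$. Take the $L^p(\mu)$ norm with $p=3p_0/2$, and apply (18) to $\varphi^{3/2}$. The result is $\|P\varphi\|_{L^p(\mu)}\le e^{U_0^2}\|\varphi\|_{L^2(\mu_S)}$. ∎

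## References

[1] A. Gupta, R. Jain, and P. Glynn, "Probabilistic contraction analysis of iterated random operators," arXiv:1804.01195.

[2] W. B. Haskell, R. Jain, and D. Kalathil, "Empirical dynamic programming," *Math. Oper. Res.*, 2016.

[3] J. N. Tsitsiklis and B. Van Roy, "Feature-based methods for large scale dynamic programming," *Machine Learning*, 1996.

[4] G. J. Gordon, "Stable function approximation in dynamic programming," *ICML*, 1995.

[5] R. Munos and C. Szepesvári, "Finite-time bounds for fitted value iteration," *J. Mach. Learn. Res.*, 2008.

[6] J. Chen and N. Jiang, "Information-theoretic considerations in batch reinforcement learning," *ICML*, 2019.

[7] J. Fan, Z. Wang, Y. Xie, and Z. Yang, "A theoretical analysis of deep Q-learning," *L4DC*, 2020.

[8] J. N. Tsitsiklis and B. Van Roy, "An analysis of temporal-difference learning with function approximation," *IEEE Trans. Autom. Control*, 1997.

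[9] L. van der Laan and N. Kallus, "Fitted Q-evaluation without Bellman completeness via occupancy weighting," arXiv:2512.23805.

[10] L. van der Laan and N. Kallus, "Soft fitted Q-iteration without Bellman completeness: Occupancy reweighting and temperature annealing," arXiv:2512.23927.

[11] T. Xie and N. Jiang, "Batch value-function approximation with only realizability," *ICML*, 2021.

[12] D. J. Foster, A. Krishnamurthy, D. Simchi-Levi, and Y. Xu, "Offline reinforcement learning: Fundamental barriers for value function approximation," *COLT*, 2022.

[13] Z. Jia, A. Rakhlin, A. Sekhari, and C.-Y. Wei, "Offline reinforcement learning: Role of state aggregation and trajectory data," *COLT*, 2024.

[14] T. Robertson, F. T. Wright, and R. L. Dykstra, *Order Restricted Statistical Inference*. Wiley, 1988.

[15] J. Błasiok, P. Gopalan, L. Hu, A. T. Kalai, and P. Nakkiran, "Loss minimization yields multicalibration for large neural networks," *ITCS*, 2024.

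[16] P. Amortila, T. Cao, and A. Krishnamurthy, "Mitigating covariate shift in misspecified regression with applications to reinforcement learning," *COLT*, 2024.

[17] A. R. Barron, "Complexity regularization with application to artificial neural networks," in *Nonparametric Functional Estimation and Related Topics*. Kluwer, 1991.

[18] F.-Y. Wang, "Criteria of spectral gap for Markov operators," *J. Funct. Anal.*, 2014.

[19] L. Gross, "Logarithmic Sobolev inequalities," *Amer. J. Math.*, 1975.

[20] J. Schmidt-Hieber, "Nonparametric regression using deep neural networks with ReLU activation function," *Ann. Statist.*, 2020.

[21] S. Boucheron, G. Lugosi, and P. Massart, *Concentration Inequalities*. Oxford University Press, 2013.

[22] D. Bakry, I. Gentil, and M. Ledoux, *Analysis and Geometry of Markov Diffusion Operators*. Springer, 2014.

[23] P. Diaconis and D. Freedman, "Iterated random functions," *SIAM Review*, 1999.
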